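\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cratio}{cr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Quadratic interpolation on triangular meshes]{Quadratic interpolation and the Weierstrass representation on planar triangular meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Pinkall proved that holomorphic vector fields, harmonic functions, holomorphic quadratic differentials and discrete minimal surfaces are equivalent data on a simply connected planar triangular mesh. We give a short proof by interpolating a vector field with one quadratic polynomial on each face. The derivatives of these polynomials give the harmonic function, their jumps give the quadratic differential, and their coefficients give the minimal surface. That every discrete minimal surface arises in this way follows from the sign of a discriminant.
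\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a holomorphic function on a domain in $\CC$, regarded as a vector field. At each point $z$ it has a Taylor polynomial
\[
P_z(\zeta)=Y(z)+Y'(z)(\zeta-z)+\tfrac12Y''(z)(\zeta-z)^2 .
\]
The flow of $Y$ stretches lengths at the rate $u=\Re P_z'(z)$. This function is harmonic, and $u_z$ is the leading coefficient of $P_z$. As the base point moves, the polynomial changes by
\[
dP=\frac{q}{dz}\,(\zeta-z)^2,\qquad\text{where } q=du_z\,dz=\tfrac12Y'''\,dz^2 .
\]
Identify the space $\PP$ of complex polynomials of degree at most two with $\CC^3$ by
\begin{equation}\label{eq:v}
v(a\zeta^2+b\zeta+c):=\big(a-c,\ \ii(a+c),\ -b\big),\qquad \ii=\sqrt{-1}.
\end{equation}
Then $(\zeta-z)^2$ becomes the Weierstrass integrand $(1-z^2,\ii(1+z^2),2z)$. So the real and imaginary parts of $v(P)$ are minimal surfaces away from the zeros of $q$. This is the integral-free representation of Weierstrass \cite{W}.

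Lam and Pinkall \cite{LP} established the correspondence between $Y$, $u$, $q$ and minimal surfaces on triangular meshes, using the discrete conformal equivalence of \cite{Luo,BPS}. For circle patterns the link with harmonic functions goes back to \cite{BMS}, and the discrete minimal surfaces are those of \cite{LPiso}. We reprove the discrete Weierstrass representation and its converse \cite[Theorem 6.3]{LP}, together with the rest of the correspondence \cite[Theorems 3.6, 4.2, 4.6, 4.7]{LP}, under the original hypotheses. To do so we replace Taylor polynomials by Lagrange polynomials.

Two observations shorten the argument. First, the real part of the derivative of the Lagrange polynomial is the linear interpolant of the scale factors. The differentials defined by $Y$ and by $u$ therefore agree by a comparison of leading coefficients, and one integration serves for the whole correspondence. This removes from \cite{LP} the compatibility conditions for edge rotations, the conjugate harmonic function, the four-cotangent formula for $q$, the double integration from $q$ to $u$ and the analysis of finite deformations. Second, the converse of the Weierstrass representation reduces to a discriminant being both nonnegative and nonpositive. The shortest earlier treatment known to us \cite{Lam} (see also the survey \cite{LY}) computes both the real and the imaginary part of the Weierstrass form and relates them through a conjugate surface. Here only the real part is computed.

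The use of M\"obius vector fields is not new. Our form $qB$ is, up to normalization, the $\mathrm{sl}(2,\CC)$-valued form of \cite[Section 5]{LP} written as a polynomial, and its closedness is checked directly in \cite{Lam}. The description of minimal surfaces by osculating M\"obius vector fields appears in the last section of \cite{LamCMC}. No result of these papers is used in the proofs below.

\section{Holomorphic quadratic differentials}\label{sec:hqd}

In this section we fix the notation and express holomorphic quadratic differentials as closed forms with values in $\PP$.

\begin{definition}
A \emph{triangular mesh} $M=(V,E,F)$ is a triangulation of a connected oriented surface, possibly with boundary. A \emph{realization} of $M$ in the plane, or on the unit sphere $\mathbb{S}^2\subset\RR^3$, is a map on $V$ that sends the vertices of each face to three non-collinear points.
\end{definition}

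Throughout, $z:V\to\CC$ is a realization. It need not be injective or preserve orientation. We write $V_{int}$ and $E_{int}$ for the interior vertices and edges. An interior edge $e_{ij}$, oriented from $i$ to $j$, has a left face $ijk$ and a right face $jil$.

A \emph{dual 1-form} assigns vectors $\eta(e^*_{ij})=-\eta(e^*_{ji})$ to the oriented interior edges. It is \emph{closed} if $\sum_j\eta(e^*_{ij})=0$ for every $i\in V_{int}$, the sum running over the neighbors of $i$. Every function $g$ on $F$ has a closed differential
\[
dg(e^*_{ij}):=g_{ijk}-g_{jil},
\]
which vanishes only if $g$ is constant. We use two standard topological facts. The faces at a vertex are connected through the interior edges at that vertex. If $M$ is simply connected, every closed dual 1-form is a differential.

\begin{definition}[\cite{LP}]
A \emph{holomorphic quadratic differential} is a function $q:E_{int}\to\ii\RR$ with
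\[
\sum_jq_{ij}=0\quad\text{and}\quad\sum_j\frac{q_{ij}}{z_j-z_i}=0\qquad\text{for all } i\in V_{int}.
\]
\end{definition}

The polynomials in $\PP$ that vanish at both ends of an edge are the multiples of
\begin{equation}\label{eq:B}
B_{ij}(\zeta):=\frac{(\zeta-z_i)(\zeta-z_j)}{z_j-z_i}=\frac{(\zeta-z_i)^2}{z_j-z_i}-(\zeta-z_i).
\end{equation}
We have $B_{ij}'(z_i)=-1$ and $B_{ji}=-B_{ij}$. Thus any $q:E_{int}\to\CC$ defines a dual 1-form $qB$ with values $q_{ij}B_{ij}$.

\begin{lemma}\label{lem:closed}
A function $q:E_{int}\to\ii\RR$ is a holomorphic quadratic differential if and only if $qB$ is closed.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the two sums in the definition are the coefficients of $-(\zeta-z_i)$ and $(\zeta-z_i)^2$ in $\sum_jq_{ij}B_{ij}$.
\end{proof}

\section{Holomorphic vector fields and harmonic functions}

We now identify the primitives of $qB$ with vector fields and read off their scale factors. The Weierstrass representation, Theorem \ref{thm:weierstrass}, does not depend on this section.

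\subsection{Interpolation of vector fields}

A vector field $Y:V\to\CC$ deforms $z$ by $\dot z=Y$. The edge vector $z_j-z_i$ then has logarithmic derivative
\[
\delta_{ij}:=\frac{Y_j-Y_i}{z_j-z_i}.
\]
The cross ratio at an interior edge and its logarithmic derivative are
\[
\cratio_{ij}:=\frac{(z_j-z_k)(z_i-z_l)}{(z_k-z_i)(z_l-z_j)},\qquad
\frac{\dot{\cratio}_{ij}}{\cratio_{ij}}=\delta_{jk}-\delta_{ki}+\delta_{il}-\delta_{lj}.
\]

\begin{definition}[\cite{LP}]
A vector field $Y$ is \emph{holomorphic}, or an \emph{infinitesimal conformal deformation}, with \emph{scale factors} $u:V\to\RR$ if $\Re\delta_{ij}=(u_i+u_j)/2$ on every edge. It is an \emph{infinitesimal pattern deformation} with \emph{angular velocities} $u$ if $\Im\delta_{ij}=(u_i+u_j)/2$ on every edge. It is a \emph{M\"obius field} if $Y=Q\circ z$ for some $Q\in\PP$.
\end{definition}

For each face $t$ let $P_t\in\PP$ be the polynomial with $P_t(z_i)=Y_i$ at the three vertices of $t$, and let $a_t$ be its coefficient of $\zeta^2$. The polynomials of adjacent faces agree at the ends of the common edge. Hence
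\begin{equation}\label{eq:jump}
dP=q^YB,\qquad\text{where } q^Y_{ij}:=(a_{ijk}-a_{jil})(z_j-z_i).
\end{equation}

\begin{lemma}\label{lem:interp}
Every vector field satisfies $q^Y=\dot{\cratio}/\cratio$. It is holomorphic if and only if $q^Y$ is purely imaginary, and then its scale factors are
\begin{equation}\label{eq:scale}
u_i=\Re P_t'(z_i)\qquad\text{for every face $t$ and every } i\in t.
\end{equation}
\end{lemma}

\begin{proof}
Since $P_t$ has degree at most two, on each edge of $t$ we have
\[
\delta_{ij}=\tfrac12\big(P_t'(z_i)+P_t'(z_j)\big).
\]
So $\delta_{jk}-\delta_{ki}=a_{ijk}(z_j-z_i)$ and $\delta_{il}-\delta_{lj}=-a_{jil}(z_j-z_i)$, which proves the first claim. Three numbers are determined by their pairwise means, so $Y$ is holomorphic with scale factors $u$ exactly when \eqref{eq:scale} holds. Such a $u$ exists if and only if each $\Re P_t'(z_i)$ is independent of the face $t\ni i$. By \eqref{eq:jump}, its jump across $e_{ij}$ is $-\Re q^Y_{ij}$.
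\end{proof}

\begin{theorem}\label{thm:fields}
Let $M$ be simply connected. Then $Y\mapsto q^Y$ maps the holomorphic vector fields onto the holomorphic quadratic differentials. Its kernel consists of the M\"obius fields.
\end{theorem}

\begin{proof}
If $Y$ is holomorphic, then $q^Y$ is imaginary and $q^YB=dP$ is closed, so Lemma \ref{lem:closed} applies. Conversely, for a holomorphic quadratic differential $q$ choose $P:F\to\PP$ with $dP=qB$. Since $B_{ij}(z_i)=0$, the value $Y_i:=P_t(z_i)$ is independent of $t\ni i$. Then $q^Y=q$, and $Y$ is holomorphic by Lemma \ref{lem:interp}. Finally, $q^Y=0$ if and only if all $P_t$ coincide.
\end{proof}

\begin{remark}[M\"obius invariance]
Let $\Phi$ be a M\"obius transformation that is finite at all vertices. The rule $(\Phi_*Q)\circ\Phi=\Phi'Q$ defines a linear automorphism of $\PP$, as one sees for affine maps and for $1/\zeta$. It carries zeros to zeros and preserves the derivative there. Hence it sends $B_{ij}$ to the corresponding polynomial for $\Phi\circ z$. By Lemma \ref{lem:closed}, $z$ and $\Phi\circ z$ have the same holomorphic quadratic differentials. By \eqref{eq:jump}, the transported field $\Phi'(z)Y$ has the same differential $q^Y$.
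\end{remark}

\subsection{Harmonic functions}

Let $\beta^k_{ij}$ be the angle at $k$ in the face $ijk$, counted negatively if $z$ reverses the orientation of that face. A function $u:V\to\RR$ is \emph{harmonic} if its cotangent Laplacian \cite{PP}
\[
(\Delta u)_i:=\sum_j(\cot\beta^k_{ij}+\cot\beta^l_{ji})(u_j-u_i)
\]
vanishes at all interior vertices. It is \emph{linear} if $u=\Re(2az+b)$ for some $a,b\in\CC$. By \eqref{eq:scale}, the linear functions are the scale factors of the M\"obius fields.

For any $u:V\to\RR$, define $u_z:F\to\CC$ and $q^u:E_{int}\to\CC$ by
\begin{equation}\label{eq:uz}
u_j-u_i=2\Re\big((u_z)_t(z_j-z_i)\big)\quad(i,j\in t),\qquad
q^u_{ij}:=du_z(e^*_{ij})(z_j-z_i).
\end{equation}
Thus $u_z$ is the $z$-derivative of the piecewise linear extension of $u$. We have $q^u=0$ exactly when $u_z$ is constant, that is, when $u$ is linear.

\begin{lemma}\label{lem:cotan}
A function $u$ is harmonic if and only if $q^u$ is a holomorphic quadratic differential.
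\end{lemma}

\begin{proof}
By \eqref{eq:uz}, $q^u$ is imaginary, and $\sum_jq^u_{ij}/(z_j-z_i)=0$ because $du_z$ is closed. For the remaining sum we use, as in \cite{LP}, the triangle identity
\[
\ii(z_j-z_k)=\cot\beta^k_{ij}\,(z_j-z_i)+\cot\beta^j_{ki}\,(z_k-z_i).
\]
To verify it, normalize $(z_i,z_j,z_k)=(x+\ii y,0,1)$, so that the two cotangents are $(1-x)/y$ and $x/y$. Collecting terms by the faces at $i\in V_{int}$ now gives
\[
2\ii\sum_jq^u_{ij}=2\Re\sum_j\ii q^u_{ij}=\sum_{ijk}2\Re\big((u_z)_{ijk}\,\ii(z_j-z_k)\big)=(\Delta u)_i.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:harmonic}
Let $M$ be simply connected.
\begin{enumerate}
\item[(a)] If $Y$ is holomorphic with scale factors $u$, then $u$ is harmonic and
\[
q^u=q^Y=\dot{\cratio}/\cratio=\ii\dot\phi,
\]
where $\phi=\arg\cratio$ is the intersection angle of adjacent circumcircles.
\item[(b)] Every harmonic function gives the scale factors of a holomorphic vector field, which is unique up to infinitesimal rotations and translations.
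\item[(c)] The angular velocities of infinitesimal pattern deformations are exactly the harmonic functions. They determine the deformation up to infinitesimal scalings and translations.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:scale}, the linear extension of $u$ to the face $t$ is $\Re P_t'$. Hence $(u_z)_t=a_t$ and $q^u=q^Y$. The other equalities follow from Lemma \ref{lem:interp}, and $u$ is harmonic by Theorem \ref{thm:fields} and Lemma \ref{lem:cotan}.

(b) Let $u$ be harmonic. By Lemma \ref{lem:cotan} and Theorem \ref{thm:fields} there is a holomorphic $Y$ with $q^Y=q^u$. By (a), its scale factors differ from $u$ by a linear function, which we remove by adding a M\"obius field. For uniqueness, suppose the scale factors of $Y$ vanish. Then $q^Y=0$, so $Y=Q\circ z$ with $Q\in\PP$ and $\Re Q'=0$ at three non-collinear points. Thus $Q'$ is an imaginary constant.

(c) The field $Y$ has scale factors $u$ if and only if $\ii Y$ has angular velocities $u$.
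\end{proof}

\begin{remark}
Theorem 4.7 in the arXiv text of \cite{LP} has a factor $-\frac12$ in front of $\dot{\cratio}/\cratio$. With the definitions used there and here the factor is $1$. For example, on the two faces with $(z_i,z_j,z_k,z_l)=(0,1,\ii,-\ii)$, the field $Y=(0,0,1-\ii,0)$ has $u=(0,0,-2,0)$ and $q^u_{ij}=\ii=\delta_{jk}-\delta_{ki}$. The constant does not affect the correspondence.
\end{remark}

\section{Discrete minimal surfaces and their Weierstrass representation}

A smooth minimal surface is a Christoffel dual of its Gau{\ss} map. The discrete notion is modeled on this property.

\begin{definition}[\cite{LPiso,LP}]
Let $n:V\to\mathbb{S}^2$ be a realization. A \emph{discrete minimal surface} with Gau{\ss} map $n$ is a map $f:F\to\RR^3$ such that $df(e^*_{ij})\times(n_j-n_i)=0$ on every interior edge.
\end{definition}

We identify $\RR^3$ with $\CC\times\RR$ and relate $n$ to $z$ by stereographic projection:
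\begin{equation}\label{eq:n}
n=\Big(\frac{2z}{\rho},\ 1-\frac2\rho\Big),\qquad\rho:=1+|z|^2.
\end{equation}
Every realization on $\mathbb{S}^2$ has this form after a rotation, since the north pole can be chosen off the countably many circumcircles of the faces. The real part of \eqref{eq:v} is the $\RR$-linear map
\[
\Lambda:=\Re v:\PP\to\CC\times\RR,\qquad\Lambda(a\zeta^2+b\zeta+c)=(\bar a-c,\ -\Re b).
\]

\begin{lemma}\label{lem:Lambda}
\textup{(a)} The vector $\Lambda(B_{ij})$ is a positive multiple of $n_j-n_i$.

\textup{(b)} If $S\in\PP$ has a zero $z_0$ with $S'(z_0)\in\RR$, and $\Lambda(S)=0$, then $S=0$.
\end{lemma}

\begin{proof}
(a) The polynomial $|z_j-z_i|^2B_{ij}=(\bar z_j-\bar z_i)(\zeta-z_i)(\zeta-z_j)$ has
\[
\bar a=z_j-z_i,\qquad c=|z_j|^2z_i-|z_i|^2z_j,\qquad-\Re b=|z_j|^2-|z_i|^2 .
\]
Its image under $\Lambda$ is $(\rho_iz_j-\rho_jz_i,\ \rho_j-\rho_i)=\frac12\rho_i\rho_j(n_j-n_i)$.

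(b) Write $S=a\zeta^2+b\zeta+c$. Then $c=\bar a$ and $b\in\ii\RR$, so
\[
0\le S'(z_0)^2=b^2-4ac=-|b|^2-4|a|^2 .
\]
Hence $a=b=c=0$.
\end{proof}

Geometrically, (b) says that a nontrivial rotation of the sphere is neither hyperbolic nor parabolic.

\begin{theorem}\label{thm:weierstrass}
Let $M$ be simply connected and let $q$ be a holomorphic quadratic differential on $z$. Then there is a map $f:F\to\RR^3$, unique up to translation, with
\begin{equation}\label{eq:weierstrass}
df(e^*_{ij})=\Re\left(\frac{q_{ij}}{\ii(z_j-z_i)}
\begin{pmatrix}1-z_iz_j\\ \ii(1+z_iz_j)\\ z_i+z_j\end{pmatrix}\right)
\end{equation}
on all interior edges. It is a discrete minimal surface with Gau{\ss} map \eqref{eq:n}.

Conversely, on any triangular mesh, every discrete minimal surface with Gau{\ss} map \eqref{eq:n} satisfies \eqref{eq:weierstrass} for a unique holomorphic quadratic differential $q$.
\end{theorem}

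\begin{proof}
Put $q=\ii r$ with $r$ real. By \eqref{eq:v} and \eqref{eq:B}, equation \eqref{eq:weierstrass} reads $df=r\Lambda(B)$. By Lemma \ref{lem:Lambda}(a) and $n_i\ne n_j$, a map $f$ is minimal with Gau{\ss} map $n$ exactly when this holds for some $r:E_{int}\to\RR$, which is then unique.

If $q$ is holomorphic, then $rB$ is closed by Lemma \ref{lem:closed}. So $r\Lambda(B)$ is closed and has a primitive $f$.

Conversely, suppose $df=r\Lambda(B)$. For $i\in V_{int}$, the polynomial $S:=\sum_jr_{ij}B_{ij}$ satisfies
\[
S(z_i)=0,\qquad S'(z_i)=-\sum_jr_{ij}\in\RR,\qquad\Lambda(S)=\sum_jdf(e^*_{ij})=0 .
\]
Thus $S=0$ by Lemma \ref{lem:Lambda}(b), and $q=\ii r$ is holomorphic by Lemma \ref{lem:closed}.
\end{proof}

\begin{corollary}
For a realization $z$ of a simply connected triangular mesh, the maps $Y\mapsto q^Y$, $u\mapsto q^u$ and $f\mapsto q$ identify each of the following real vector spaces with the space of holomorphic quadratic differentials:
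\begin{enumerate}
\item[(a)] holomorphic vector fields modulo M\"obius fields,
\item[(b)] harmonic functions modulo linear functions,
\item[(c)] discrete minimal surfaces with Gau{\ss} map \eqref{eq:n} modulo translations.
\end{enumerate}
The surface that corresponds to $Y$ is $f_t=\Im v(P_t)$, where $P_t$ interpolates $Y$ on the face $t$.
\end{corollary}

\begin{proof}
The identifications follow from Theorems \ref{thm:fields}, \ref{thm:harmonic} and \ref{thm:weierstrass}. By \eqref{eq:jump}, the map $\Im v(P)=\Lambda(P/\ii)$ has differential $(q^Y/\ii)\Lambda(B)$.
\end{proof}

\begin{remark}
The last formula is the discrete form of the integral-free representation: each vertex of the minimal surface is computed from the values of $z$ and $Y$ on one triangle. The associated family of \cite{LP,Lam} is $\Im\big(e^{\ii\alpha}v(P)\big)$ with $\alpha\in\RR$.
\end{remark}

\end{document}
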